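\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\mathsf T}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[ ]{Conformal-mean curvature boundary data in General Relativity: \\
A short proof of linearized uniqueness and dense range}
\author{Claude}
\date{Autonomous unpublished manuscript}

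\begin{abstract}
A theorem of An and Anderson states that the linearized Einstein equations in harmonic gauge, with conformal-mean curvature data on a
timelike boundary, define an injective map with dense range in $C^{\infty}$ at any vacuum metric with uniform bounds on all derivatives.
We give a short proof. In null coordinates near the boundary, a pointwise computation turns the problem into one Volterra equation, and
both assertions follow from the Cauchy estimates for its iterates. The background need only be analytic near the boundary, and need not
be Einstein.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial boundary value problem (IBVP) for the Einstein equations in which the conformal class and the mean curvature
of the boundary are prescribed. To set up the problem, let $S$ be a compact $n$-manifold, $n \geq 2$, with boundary $\Si$, and put
$$M = [0,1]\times S, \qquad \cC = [0,1]\times \Si.$$
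We write $t$ for the first coordinate and $S_t$, $\Si_t$ for its level sets in $M$ and $\cC$, with $S = S_0$ and
$\Si = \Si_0$.\footnote{$S$ is compact as in \cite[Theorem 4.3 and \S 5]{AA}. The interval $[0,1]$ is only a normalization; the proper time
is not assumed small.} Let $Met(M)$ be the space of smooth Lorentz metrics $g$ for which each $S_t$ is spacelike and $\cC$ is timelike.
Such a metric induces a metric $g_S$, a second fundamental form $K_S$ and a future unit normal $\nu_S$ on $S$. It also induces the boundary data
\begin{equation}\label{bdata}
([g_{\cC}], H_{\cC}),
\end{equation}
the conformal class and mean curvature of $\cC$, and the corner angle $\alpha_g = g(\nu_S, \nu)$ on $\Si$. Here $\nu$ is the outward unit
normal of $\cC$.

The data \eqref{bdata} come from Riemannian geometry, where Anderson \cite{A} showed that they are elliptic. In Lorentz signature they do not
behave like the well-posed conditions of Friedrich-Nagy \cite{FN} and others, cf.~the survey \cite{ST}. On a round cylinder in Minkowski
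space there are linearized modes with arbitrarily large growth rates \cite{AGM}, \cite{LSW}, and Liu-Reall-Santos-Wiseman \cite{LRSW} deduced
that solutions do not depend continuously on their data. (Such modes are absent for the umbilic boundary recently studied in \cite{AAG}.) Thus
the usual energy estimates fail in general. An and Anderson \cite{AA} showed that uniqueness and approximate solvability nevertheless hold for
a class of backgrounds.

\medskip

To state their result, fix a Riemannian reference metric $g_R$ and let
\begin{equation}\label{V}
V_g^{\mu} = -g^{\alpha\beta}\big(\Gamma^{\mu}_{\alpha\beta}(g) - \Gamma^{\mu}_{\alpha\beta}(g_R)\big)
\end{equation}
be the harmonic gauge field. With $\delta_g^*V = \frac12 \mathcal L_V g$, the gauged map is
$$\Phi^H: Met(M) \to \cT^H,$$
$$\Phi^H(g) = \big(\Ric_g + \delta_g^*V_g,\ (g_S, K_S, \nu_S, V_g|_S),\ ([g_{\cC}], H_{\cC}, V_g|_{\cC}),\ \alpha_g\big).$$
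The target $\cT^H$ consists of all smooth bulk, initial, boundary and corner data which are compatible to all orders at $\Si$, cf.~\S 3.1.
All spaces carry the $C^{\infty}$ topology.

A chart at $\cC$ is \emph{adapted} if $x^0 = t$ and $\cC = \{x^1 = 0\}$. The class $\cD$ of \cite{AA} consists of the metrics whose components
in suitable local coordinates satisfy
\begin{equation}\label{D}
\|g_{\alpha\beta}\|_{C^m} \leq K \ \text{ for all } m \geq 1,
\end{equation}
or more generally the same bounds with $K^m$ in place of $K$. As in \cite[\S\S 2.1, 2.3, 4.1]{AA}, these are the adapted coordinates in which
the gauge is defined, so that $V_g = (\Box_g x^{\mu})\p_{\mu}$ and $g_R$ is Euclidean in them.

\begin{theorem}[{\cite[Theorem 1.1]{AA}}]\label{ThmI}
If $g \in \cD$ and $\Ric_g = 0$, then $D\Phi^H_g: T_gMet(M) \to T(\cT^H)$ is injective and its range is dense.
\end{theorem}

By Taylor's theorem, either form of \eqref{D} makes the $g_{\alpha\beta}$ restrictions of entire functions. Hence each $g \in \cD$ is
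\emph{analytic at $\cC$}, by which we mean that $\cC$ is covered by adapted charts in which $g$ and $g_R$ are real-analytic up to the
boundary. This is all that we use, and Theorem \ref{ThmI} is a special case of the following.

\begin{theorem}\label{ThmII}
Let $g \in Met(M)$ be analytic at $\cC$. Then $D\Phi^H_g$ is injective on smooth deformations, and for every $\tau' \in T(\cT^H)$ there are
smooth $h_j$ on $M$ with
$$D\Phi^H_g(h_j) \to \tau' \ \text{ in } C^{\infty}.$$
The $h_j$ may be chosen so that the bulk, initial and corner components of $D\Phi^H_g(h_j)$ equal those of $\tau'$.
\end{theorem}

No field equation is imposed on $g$. In particular injectivity holds off-shell, as anticipated in \cite{AA}.

\medskip

The only earlier proof of Theorem \ref{ThmI} known to us is that of \cite{AA}. There, existence is obtained by rescaling and by an iteration
which couples a wave equation for the gauge field, a boundary wave equation derived from the Hamiltonian constraint, and Dirichlet and Neumann
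problems, the latter with loss of derivatives. Uniqueness is a separate argument, using the second variation of the Einstein-Hilbert action
and two changes of gauge.

None of this is needed below. For a short time, the boundary only influences a thin wedge between $\cC$ and an ingoing null hypersurface.
The one fact we use about \eqref{bdata} is that the gauged boundary conditions can be solved for the derivative of $h$ transverse to this
hypersurface. This is a few lines of linear algebra (Lemma \ref{symbol}). The problem in the wedge then becomes a Volterra equation
$w = w_0 + \cK w$. The iterate $\cK^m$ contains $m$ derivatives along $\Si$, which cost $m!$ on analytic sections, and $m$ ordered
integrations, which gain $m!$. Letting the derivatives fall on the data gives existence. Letting them fall on a test section gives uniqueness.

These tools are classical. Successive approximation with data on one characteristic and one non-characteristic curve goes back to Picard,
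cf.~\cite{Ho}. Analytic mixed problems in several variables were treated by Duff \cite{D1}, \cite{D2} by working between the boundary and a
characteristic surface. The estimate of the iterates is that of Ovsyannikov \cite{O}, and its use by duality is Holmgren's argument, in the
form given by Tr\`eves \cite{Tr}. Lemma \ref{symbol} is a Lorentzian counterpart of the ellipticity computation in \cite{A}. Our contribution
is to show that together they give Theorem \ref{ThmI}.

\medskip

The note is arranged as follows. In \S 2 we collect the standard facts to be used, and in \S 3 we derive the Volterra equation. It is applied
to existence in \S 4 and to uniqueness in \S 5. Theorems \ref{ThmI} and \ref{ThmII} are deduced in \S 6.

\section{Background Material.}

This section recalls two facts about wave equations, introduces the wedges, and proves the only estimate we need. From now on $g$ is
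analytic at $\cC$. A smooth tensor is \emph{flat} on a set if it vanishes there together with all its derivatives.

\subsection{Wave equations.}

Let $L = -\frac12\Box_g + (\text{terms of order} \leq 1)$ act on symmetric bilinear forms on $M$, with smooth coefficients. The following
facts are standard, cf.~\cite[Theorem 3.2.11]{BGP} and \cite[\S 7.4]{HE}. Neither involves a boundary condition.

\begin{itemize}
\item[(W1)] For $0 \leq a < 1$, any smooth $F$ and any smooth Cauchy data on $S_a$, the equation $Lh = F$ has a smooth solution on
$M \cap \{t \geq a\}$ with these Cauchy data.
\item[(W2)] Let $\Omega \subset \{a \leq t \leq a'\}$ be a compact domain bounded by parts of $S_a$, of $S_{a'}$, and of a null hypersurface
which has $\Omega$ on its past side. If $Lh = 0$ and $h$ has zero Cauchy data on $S_a$, then $h = 0$ on $\Omega$.
\end{itemize}

For (W1), extend the lapse, shift and spatial metric of $g$, the lower order coefficients of $L$, and the data smoothly from $S$ to its double.
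Solve the Cauchy problem on the resulting spatially closed spacetime, and restrict to $M$. Statement (W2) is the domain of dependence property.

\subsection{Geometry at the boundary.}

The transition maps between our charts at $\cC$ are isometries of analytic metrics. They are therefore analytic, being linear in normal
coordinates centered at nearby interior points. So a neighborhood of $\cC$ is an analytic manifold. We continue it, together with $g$, $g_R$
and $t$, slightly across $\cC$ and beyond $t = 0, 1$.

Let $T$ be the future unit normal of $\Si_t$ in $\cC$, and $c = T(t) > 0$. Near $\cC$, let $u$ and $v$ be the analytic solutions of the
non-characteristic eikonal problems
$$|du|^2_g = |dv|^2_g = 0, \qquad u = v = t \ \text{ and } \ \nu(u) = -\nu(v) = c \ \text{ on } \cC.$$
Let $y$ be the analytic retraction onto $\Si$ which is constant along the flow lines of $T$ and along the geodesics normal to $\cC$. Then
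$(u,v,y)$ identifies a neighborhood of $\cC$ with an open subset of $\bR^2 \times \Si$. The boundary $\cC$ lies in $\{u = v\}$, $M$ lies on the
side $u \leq v$, and
\begin{equation}\label{null}
\nabla u = c(\nu - T), \qquad g^{uv} = -2c^2, \qquad 2c\,\p_u = T + \nu, \qquad 2c\,\p_v = T - \nu \qquad \text{on } \cC.
\end{equation}
In particular $\p_u$ and $\p_v$ are future null on $\cC$, so $\p_u t$ and $\p_v t$ are positive there. For $a \in [0,1]$ define the wedge
$$W_{a,\lambda} = \Delta_{a,\lambda}\times \Si, \qquad \Delta_{a,\lambda} = \{(u,v): a \leq u \leq v \leq a + \lambda\}.$$
By compactness there are $\lambda_0, \mu > 0$ such that every $W_{a,\lambda_0}$ lies in the neighborhood above, with $g^{uv} \neq 0$ and
$\p_u t, \p_v t \geq 2\mu$ on it. Since $t = a$ at $u = v = a$,
\begin{equation}\label{tv}
t - a \geq 2\mu(v - a) \ \text{ on } W_{a,\lambda_0}.
\end{equation}
Thus for $\lambda \leq \lambda_0$ the face $\{v = a+\lambda\}$ lies strictly above the slab $\{a \leq t \leq a + \mu\lambda\}$. Within this
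slab, $W_{a,\lambda}$ contains $\cC$ and is separated from its complement only by the null face $\{u = a\}$. The complement lies on the past
side of this face.

Using the product structure, we regard a symmetric bilinear form on $W_{a,\lambda}$ as a function of $z = (u,v)$ whose values are sections of
$S^2(\bR^2 \oplus T^*\Si)$ over $\Si$.

\subsection{Polynomial sections.}

A compact analytic Riemannian manifold embeds analytically in some $\bR^d$, by \cite{Bo}. Fix such an embedding of $\Si$. Let $E$ be a direct
sum of bundles of covariant tensors over $\Si$, possibly with symmetries. Call a section of $E$ \emph{polynomial} if it is the pull-back of a
field on $\bR^d$ with polynomial coefficients. Every smooth section is the pull-back of a smooth field, so by the Weierstrass theorem the
polynomial sections are dense in $C^{\infty}(\Si, E)$. Likewise, finite sums $\sum t^i\psi_i$ with $\psi_i$ polynomial are dense in
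$C^{\infty}([0,1]\times \Si, E)$.

\begin{lemma}\label{Cauchy}
Let $\Delta \subset \bR^2$ be compact, and let $D_1(z), \dots, D_k(z)$ be first order differential operators on $E$ whose coefficients are
analytic in $(z,y)$ near $\Delta \times \Si$. There is a constant $C$, depending only on these operators, such that for every polynomial
section $\psi$ and every $l \geq 0$,
$$\big\|\p^{\gamma}\big(D_{i_1}(z_1)\cdots D_{i_m}(z_m)\psi\big)\big\|_{C^l(\Si)} \leq C_{\psi,l}\, C^m\, m!\,.$$
Here $m \geq 1$, the indices $i_j$ and the points $z_j \in \Delta$ are arbitrary, and $\p^{\gamma}$ is any partial derivative of order at most
$l$ in $(z_1, \dots, z_m)$.
\end{lemma}

\begin{proof}
Cover $\Si$ by finitely many compact sets $Y$, each in an analytic chart. Choose $r \in (0,1]$ so that the embedding and the coefficients
extend holomorphically to the complex $2r$-neighborhoods of $Y$ and of $\Delta \times Y$ respectively. Let $|\cdot|_{\rho}$ be the sup norm on
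the complex $\rho$-neighborhood of $Y$. Then $|\psi|_r < \infty$ for every polynomial section, and Cauchy's inequality gives
$$|D_i(z)\phi|_{\rho - \eta} \leq C_0\,\eta^{-1}|\phi|_{\rho}, \qquad 0 < \eta < \rho \leq r,$$
for holomorphic $\phi$. Apply this $m$ times with $\eta = r/(2m)$. Since $m^m \leq e^m m!$,
$$|D_{i_1}(z_1)\cdots D_{i_m}(z_m)\psi|_{r/2} \leq (2eC_0/r)^m\, m!\, |\psi|_r.$$
The left side controls the $C^l(Y)$ norm. Finally, $\p^{\gamma}$ differentiates the coefficients of at most $l$ of the factors. For these,
$C_0$ is replaced by a constant depending on $l$, which affects only $C_{\psi,l}$.
\end{proof}

\section{Linearized Equations}

We now compute the leading terms of
$$D\Phi^H_g(h) = (Lh,\ \iota(h),\ b(h),\ \alpha'_h),$$
and rewrite the problem in a wedge as an integral equation. A prime denotes the variation in the direction $h$, and $O(h)$ denotes terms of
order zero in $h$. Vectors and covectors are identified by $g$.

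\subsection{Bulk equations.}

Let $\beta h = -\dv h + \frac12 d\tr h$. Varying \eqref{V} and using the usual formula for the variation of the Ricci tensor
\cite[Theorem 1.174]{Be} gives
\begin{equation}\label{V'}
V'_h = \beta h + O(h), \qquad \Ric'_h = -\tfrac12\Box_g h - \delta^*\beta h + O(h).
\end{equation}
Hence $Lh = \Ric'_h + \delta^*V'_h + \frac12\mathcal L_{V_g}h$ has the form in \S 2.1. Its coefficients are analytic near $\cC$.

The initial data $\iota(h) = (h_S, K'_h, (\nu_S)'_h, V'_h|_S)$ are in linear one-to-one correspondence with the Cauchy data of $h$ on $S$.
Indeed, write $N = \nu_S$ and let $X$ be tangent to $S$. Then $g(N'_h, X) = -h(N,X)$ and $g(N'_h, N) = -\frac12 h(N,N)$, so prescribing
$(h_S, N'_h)$ amounts to prescribing $h|_S$. With $k = \nabla_N h$, and modulo terms determined by $h|_S$,
$$K'_h \equiv \tfrac12 k|_{TS}, \qquad V'_h(X) \equiv k(N,X), \qquad V'_h(N) \equiv \tfrac12\big(k(N,N) + \tr_S k\big).$$
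So prescribing $(K'_h, V'_h|_S)$ then amounts to prescribing $k$.

Since $S$ is non-characteristic, the bulk and initial data determine the whole Taylor series of the metric along $S$. Smooth compatibility
means that the boundary and corner data agree, to infinite order at $\Si$, with those computed from this series. The linearized conditions,
which define $T(\cT^H)$, therefore read as follows. The data $\tau' = (F, \iota', b', \alpha')$ are compatible when
\begin{equation}\label{compat}
b' - b(h_0) \text{ is flat on } \Si \quad \text{and} \quad \alpha' = \alpha'_{h_0}
\end{equation}
for one, and hence every, smooth $h_0$ with $Lh_0 = F$ and $\iota(h_0) = \iota'$. Such an $h_0$ exists by (W1). (The angle carries no
independent information here, because $\nu_S$ is part of the initial data.)

What remains is to understand $b$ on the space
$$\cN = \{h \in T_gMet(M) : Lh = 0,\ \iota(h) = 0\}.$$
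Its elements are exactly the solutions of $Lh = 0$ which are flat on $S$.

\subsection{Boundary equations.}

We have $b(h) = (\mathring h, H'_h, V'_h|_{\cC})$, where $\mathring h$ is the trace-free part of the restriction $h^{\tT}$ of $h$ to $T\cC$, and
\begin{equation}\label{H'}
H'_h = \tfrac12\tr_{\cC}\nabla_{\nu}h - \dv_{\cC}\big(h(\nu)^{\tT}\big) + O(h).
\end{equation}
To make all three components first order, differentiate the first one in time and set
$$Bh = \big(\nabla^{\cC}_T\mathring h,\ H'_h,\ V'_h|_{\cC}\big).$$
The first component is again trace-free. So $B$ takes values in a bundle over $\cC$ of rank
$$\big(\tfrac12 n(n+1) - 1\big) + 1 + (n+1) = \tfrac12(n+1)(n+2),$$
which is the number of components of $h$.

\begin{lemma}\label{symbol}
The coefficient $B_0$ of $\p_u h$ in $Bh$ is invertible.
\end{lemma}

\begin{proof}
By the count above it suffices to show that $B_0k = 0$ implies $k = 0$. Now $B_0$ is the symbol of $B$ at $du$, which by \eqref{null} is a
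non-zero multiple of the null vector $\xi = \nu - T$. By \eqref{V'} and \eqref{H'}, $B_0k = 0$ means that for some number $\varphi$,
$$k^{\tT} = \varphi\, g_{\cC}, \qquad \tr_{\cC}k + 2k(\nu,T) = 0, \qquad k(\xi,\cdot) = \tfrac12(\tr k)\, g(\xi,\cdot).$$
Evaluating the third equation on $\nu + T$ gives $k(\nu,\nu) - k(T,T) = \tr k$. Thus $0 = \tr_{\Si_t}k = (n-1)\varphi$, and $k^{\tT} = 0$. The
second equation now gives $k(\nu,T) = 0$. The third, evaluated on $\xi$ and on $X \in T\Si_t$, gives $k(\nu,\nu) = 0$ and $k(\nu,X) = 0$.
\end{proof}

\subsection{Integral equations.}

For $\lambda \leq \lambda_0$, consider the problem
\begin{equation}\label{wedge}
Lh = 0 \ \text{ in } W_{a,\lambda}, \qquad h = 0 \ \text{ on } \{u = a\}, \qquad Bh = f \ \text{ on } \{u = v\}.
\end{equation}
Let $\nabla^{\Si}$ be the Levi-Civita connection of $\Si = \Si_0$, which commutes with $\p_u$ and $\p_v$, and put
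$$p = \p_u h, \qquad q = (q_0,q_1,q_2) = (h, \nabla^{\Si}h, \p_v h), \qquad w = (p,q).$$
Since $g^{uu} = g^{vv} = 0$, the operator $L$ contains neither $\p_u^2$ nor $\p_v^2$. Dividing by $g^{uv}$, we may write $Lh = 0$ as
$\p_u\p_v h = P_1w$, where $P_1 = P_1(u,v)$ is a first order operator on $\Si$. By Lemma \ref{symbol}, we may write $Bh = f$ as
$p = Rq + B_0^{-1}f$, where $R = R(t)$ is a bundle map. The coefficients of $P_1$ and $R$ are analytic. Setting
$P_2w = (p, \nabla^{\Si}p, P_1w)$, we obtain
\begin{equation}\label{system}
\p_v p = P_1w, \qquad \p_u q = P_2w, \qquad q|_{u = a} = 0, \qquad (p - Rq)|_{u = v} = B_0^{-1}f.
\end{equation}
Conversely, let $w$ be a smooth solution of \eqref{system} and put $h = q_0$. Then $p = \p_u h$, while $q_1 - \nabla^{\Si}h$ and $q_2 - \p_v h$
are annihilated by $\p_u$ and vanish at $u = a$. So they are zero, and $h$ solves \eqref{wedge}.

Now integrate $q$ from $\{u = a\}$ and $p$ from $\{u = v\}$. For $z = (u,v)$, define three segments in $\Delta_{a,\lambda}$ and three
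operators on $\Si$ by
\begin{align*}
\gamma_1(z) &= [(u,u),(u,v)], & D_1(z)w &= (P_1(z)w,\ 0),\\
\gamma_2(z) &= [(a,u),(u,u)], & D_2(z)w &= (R(v)P_2(z)w,\ 0),\\
\gamma_3(z) &= [(a,v),(u,v)], & D_3(z)w &= (0,\ P_2(z)w).
\end{align*}
Then \eqref{system}, and hence \eqref{wedge}, is equivalent to
\begin{equation}\label{Volterra}
w = w_0 + \cK w, \qquad w_0(z) = \big((B_0^{-1}f)(u),\, 0\big), \qquad \cK w(z) = \sum_{i=1}^3\int_{\gamma_i(z)} D_i(z')w(z')\,|dz'|.
\end{equation}
Iterating gives
\begin{equation}\label{iterate}
\cK^m w(z) = \sum_{i_1,\dots,i_m}\int_{\gamma_{i_1}(z)}\int_{\gamma_{i_2}(z_1)}\!\!\cdots\int_{\gamma_{i_m}(z_{m-1})}
D_{i_1}(z_1)\cdots D_{i_m}(z_m)\,w(z_m)\,|dz_m|\cdots|dz_1|.
\end{equation}
The function $\theta = u + v - 2a$ is an arclength parameter on each $\gamma_i(z)$, and $\theta \leq \theta(z)$ there. So each of the $3^m$
integrals is taken over a subset of the simplex $2\lambda \geq \theta(z_1) \geq \dots \geq \theta(z_m) \geq 0$. It follows that
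\begin{equation}\label{mass}
\text{the total measure in \eqref{iterate} is at most } (6\lambda)^m/m!\,.
\end{equation}

Apply Lemma \ref{Cauchy} to $D_1, D_2, D_3$ and their formal adjoints in $L^2(\Si)$, with $\Delta = \bigcup_a \Delta_{a,\lambda_0}$. With the
resulting constant $C$, fix $\lambda_1 \in (0,\lambda_0]$ such that
\begin{equation}\label{small}
6C\lambda_1 \leq \tfrac12.
\end{equation}
Note that $\lambda_1$ depends neither on $a$ nor on any data.

\section{Construction of linearized solutions.}

We first solve \eqref{wedge} for a dense set of $f$, and then pass to all of $M$ in finitely many time steps.

\subsection{Local linearized solutions.}

For $a \geq 0$, let $\cF_a$ be the space of smooth sections $f$ of the target bundle of $B$ which are flat on $\cC \cap \{t \leq a\}$. For
$a < 1$, call $f \in \cF_a$ \emph{special} if $B_0^{-1}f$ is a finite sum $\sum \chi_i(t)\psi_i$, where the $\psi_i$ are polynomial sections and
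the $\chi_i \in C^{\infty}(\bR)$ vanish in a neighborhood of $(-\infty,a]$.

The special elements are dense in $\cF_a$. Indeed, $B_0^{-1}f$, extended by zero to $t < 0$, is the limit of its small forward translates in
$t$. So we may assume that it vanishes for $t \leq a + 2\eta$, for some $\eta > 0$. Approximate it by sums $\sum t^i\psi_i$ as in \S 2.3, and
multiply these by a fixed cutoff equal to $0$ for $t \leq a + \eta$ and to $1$ for $t \geq a + 2\eta$.

\begin{proposition}\label{locexist}
If $f \in \cF_a$ is special, then \eqref{wedge} has a smooth solution on $W_{a,\lambda_1}$ which vanishes near the face $\{u = a\}$.
\end{proposition}

\begin{proof}
Let $w^m = (p^m,q^m) = \cK^m w_0$. For some $\eta > 0$, $w_0$ vanishes for $u \leq a + \eta$. So does every $w^m$, because the first coordinate
on $\gamma_i(u,v)$ never exceeds $u$. It suffices to show that $\sum w^m$ converges in $C^{\infty}$, since the sum then solves \eqref{Volterra}.

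Let $Z = \p_u + \p_v$. Translating $z$ in the direction $Z$ translates the segments $\gamma_i(z)$, apart from their ends at $u = a$. Hence
$Z\int_{\gamma_i(z)}G = \int_{\gamma_i(z)}ZG$ for any smooth $G$ vanishing near $u = a$. So $Z^jw^m$ is obtained by applying
$(Z_1 + \dots + Z_m)^j$ to the integrand of \eqref{iterate}, with $w = w_0$ and with $Z_i$ acting on $z_i$. Lemma \ref{Cauchy}, \eqref{mass} and
\eqref{small} now give
$$\sup_z\|Z^jw^m(z)\|_{C^l(\Si)} \leq C_{f,j,l}\,(m+1)^j\,2^{-m}.$$
The remaining derivatives are controlled by the identities
$$\p_v p^{m+1} = P_1w^m, \qquad \p_v q^{m+1} = Zq^{m+1} - P_2w^m.$$
By induction on $k$, they show that $\sum_m\sup_z\|\p_v^kZ^jw^m(z)\|_{C^l(\Si)} < \infty$ for all $k$, $j$ and $l$.
\end{proof}

\subsection{Global linearized solutions.}

\begin{theorem}\label{dense}
$B(\cN)$ is a dense subspace of $\cF_0$.
\end{theorem}

\begin{proof}
Elements of $\cN$ are flat on $S$, so $B(\cN) \subset \cF_0$. Let $\mathcal R$ be the closure of $B(\cN)$, and let $\e = \mu\lambda_1$. Since
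$\cF_a = 0$ for $a \geq 1$, it suffices to show, for $0 \leq a < 1$, that
$$\cF_{a+\e} \subset \mathcal R \ \Longrightarrow\ \cF_a \subset \mathcal R.$$
Let $f \in \cF_a$ be special and let $h$ be given by Proposition \ref{locexist}. By the description of the wedge following \eqref{tv}, the
extension of $h$ by zero is a smooth solution of $Lh = 0$ on $M \cap \{t \leq a + \e\}$. If $a + \e < 1$, continue it to $M$ by (W1), using its
Cauchy data on $S_{a+\e}$. The two pieces join smoothly, since the equation determines all derivatives from the Cauchy data.

This gives $h \in \cN$ with $Bh = f$ for $t \leq a + \e$. Hence $f = Bh + (f - Bh)$ lies in $B(\cN) + \cF_{a+\e} \subset \mathcal R$. As the
special elements are dense, $\cF_a \subset \mathcal R$.
\end{proof}

\section{Uniqueness}

Here the same estimate is applied to the adjoint operators. The solutions are only assumed smooth.

\begin{proposition}\label{locunique}
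If $\lambda \leq \lambda_1$ and $f = 0$, then every smooth solution of \eqref{wedge} is zero.
\end{proposition}

\begin{proof}
By \eqref{Volterra}, $w = \cK^mw$ for all $m$. Pair \eqref{iterate} in $L^2(\Si)$ with a polynomial section $\psi$. Since $\Si$ is closed, the
integrand becomes
$$\big\langle w(z_m),\ D_{i_m}(z_m)^*\cdots D_{i_1}(z_1)^*\psi\big\rangle_{L^2(\Si)}.$$
Lemma \ref{Cauchy}, \eqref{mass} and \eqref{small} give
$$|\langle w(z),\psi\rangle_{L^2(\Si)}| \leq C_{\psi,0}\,2^{-m}\sup_{z'}\|w(z')\|_{L^1(\Si)}.$$
Letting $m \to \infty$, we see that $w(z)$ is orthogonal to a dense set of sections. So $w = 0$.
\end{proof}

\begin{theorem}\label{unique}
If $h \in \cN$ and $Bh = 0$, then $h = 0$.
\end{theorem}

\begin{proof}
Let $a \in [0,1]$ be the largest number such that $h$ is flat on $\{t \leq a\}$, and suppose that $a < 1$. Put $\e = \min(\mu\lambda_1, 1-a)$.
By \S 2.2 and (W2), $h$ vanishes on the closure of $\{a \leq t \leq a + \e\}\setminus W_{a,\lambda_1}$.

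Choose $\lambda \leq \lambda_1$ so small that $W_{a,\lambda} \subset \{t < a + \e\}$. Then $h = 0$ on the face $\{u = a\}$ of $W_{a,\lambda}$,
so $h = 0$ on $W_{a,\lambda}$ by Proposition \ref{locunique}. By \eqref{tv}, $W_{a,\lambda}$ contains
$W_{a,\lambda_1}\cap\{t \leq a + \mu\lambda\}$. Hence $h = 0$ for $t \leq a + \min(\e,\mu\lambda)$, which contradicts the choice of $a$.
\end{proof}

\section{Completion of Proofs.}

It remains to pass from $B$ back to $D\Phi^H_g$.

\begin{proof}[Proof of Theorems \ref{ThmI} and \ref{ThmII}]
If $D\Phi^H_g(h) = 0$, then $h \in \cN$ and $Bh = 0$, so $h = 0$ by Theorem \ref{unique}.

Let $\tau' = (F,\iota',b',\alpha') \in T(\cT^H)$. By \S 3.1 and (W1) there is a smooth $h_0$ with $Lh_0 = F$ and $\iota(h_0) = \iota'$. By
\eqref{compat}, $\alpha'_{h_0} = \alpha'$ and the error $(\sigma,\ell,U) = b' - b(h_0)$ is flat on $\Si$. Theorem \ref{dense} gives
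$k_j \in \cN$, $j \geq 1$, with
$$Bk_j \to (\nabla^{\cC}_T\sigma,\ \ell,\ U) \ \text{ in } C^{\infty}(\cC).$$
Both $\mathring k_j$ and $\sigma$ vanish on $\Si$. Integrating along the flow lines of $T$ therefore gives $\mathring k_j \to \sigma$ in
$C^{\infty}(\cC)$, so $b(k_j) \to b' - b(h_0)$. Also $\alpha'_{k_j} = 0$, because $k_j$ is flat on $S$. With $h_j = h_0 + k_j$ we obtain
$$D\Phi^H_g(h_j) = (F,\ \iota',\ b(h_j),\ \alpha') \to \tau'.$$
This proves Theorem \ref{ThmII}. Every $g \in \cD$ is analytic at $\cC$, so Theorem \ref{ThmI} follows.
\end{proof}

The following remarks relate the proof to some further statements in \cite{AA}.

\begin{remark}
An and Anderson add that compatible data $\tau'$ satisfying bounds as in \eqref{D} are attained exactly. Locally in time this can be read off
from the construction of $h_0$. Such data are entire in the charts, so in (W1) we may use the analytic continuations of $L$, $F$ and the
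Cauchy data near $\Si$. By the linear Cauchy-Kovalevskaya theorem and finite propagation speed, $h_0$ is then analytic on a neighborhood of
$\Si$ which does not depend on $\tau'$. There $b' - b(h_0)$ is analytic and flat on $\Si$, hence zero. So $D\Phi^H_g(h_0) = \tau'$ on
$[0,t_0]\times S$, with $t_0 > 0$ independent of $\tau'$. Exact solvability on long time intervals \cite[Theorem 4.3]{AA} is their route to
Theorem \ref{ThmI}. It is not needed here, and we do not reprove it.
\end{remark}

\begin{remark}
Apart from analyticity, only the leading terms of $L$ and $B$ were used. So the proof applies unchanged with a cosmological constant, and to
the boundary data $([g_{\cC}], (dv_{\cC})^sH_{\cC})$, $s \in \bR$, of \cite{LSW}.
\end{remark}

\begin{remark}
If $\Ric_g = 0$ and $V_g = 0$, as in \cite[\S\S 5--6]{AA}, then $g_R$ need only be smooth. To see this, let $\tilde L$ and $\tilde b$ be
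obtained from $L$ and $b$ by replacing $V'_h$ with $\beta h$. These operators do not involve $g_R$, so the proof applies to them. Given $h$
flat on $S$, solve the wave equation $\beta\delta^*X = V'_h - \beta h$ with $X$ flat on $S$ and $X = 0$ on $\cC$. Then
$\tilde h = h + \delta^*X$ satisfies $\tilde L\tilde h = Lh$ and $\tilde b(\tilde h) = b(h)$. The map $h \mapsto \tilde h$ is a bijection of the
forms flat on $S$, since $X$ is recovered from $\tilde h$ by solving the Dirichlet problem for the wave equation
$V'_{\delta^*X} = V'_{\tilde h} - \beta\tilde h$. So Theorems \ref{dense} and \ref{unique}, and with them Theorem \ref{ThmII}, pass from
$(\tilde L, \tilde b)$ to $(L,b)$.
\end{remark}

\end{document}
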